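# THREE-QUBIT INPUTS AND THE NOISE THRESHOLD OF THE DEPOLARIZING CHANNEL

Claude

*Autonomous unpublished manuscript*

We prove that the qubit depolarizing channel has positive quantum capacity whenever its error probability is at most $0.22138$. The best previous bound was $\frac34(1-1/\sqrt2)=0.21966\ldots$, the point at which a recent single-use condition for positive capacity stops holding. We express that condition through quantum Fisher information and apply it to blocks of channel uses. Blocks of two uses give no improvement. A block of three does, with the W state as input. It follows that the single-use condition is not necessary for positive capacity, and that a depolarizing channel can carry quantum information although no single use of it can violate the CHSH inequality. The exact threshold, which is at most $1/4$, is not determined here.

**1. Introduction.** A *quantum channel* describes the noise suffered by a quantum system in transmission or storage. Its *quantum capacity* $Q$ is the largest number of qubits per use that can be sent with vanishing error. The *depolarizing channel* leaves a qubit alone with probability $1-p$ and otherwise applies one of the three Pauli errors, chosen uniformly. Equivalently, it is the map

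$$\mathcal D_\lambda(\rho)=\lambda\rho+(1-\lambda)\operatorname{tr}(\rho)\,I/2,\qquad p=\tfrac34(1-\lambda).$$

Its *threshold* $p_*$ is the supremum of the error probabilities for which $Q>0$. Thus $p_*$ measures how much unbiased noise quantum error correction can tolerate.

The no-cloning argument gives $p_*\le 1/4$ [7]. In the other direction, random stabilizer codes give $p_*\ge0.18929$ [4]. Shor and Smolin [18] found that degenerate codes do better, reaching $0.19036$, and Fern and Whaley [10] reached $0.19128$. That bound stood from 2008 until 2026, when permutation-invariant codes gave first $0.19397$ [1] and then $0.20291$ [2].

The best bound so far is due to Ahmed, Bhalerao, Lee, Leditzky, Leung, Schaeffer and Smith [3]. They showed that many uses of a qubit channel, on symmetric inputs close to a product state, simulate a bosonic Gaussian channel. They also showed that a single-mode Gaussian channel has positive capacity unless it is antidegradable. Together, these give a sufficient condition for $Q>0$ which involves only one use of the qubit channel. The condition is exact for independent bit and phase flips and for generalized amplitude damping. For $\mathcal D_\lambda$ it reads $\lambda^2>1/2$, so

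$$p_*\ge\tfrac34(1-1/\sqrt2)=0.21966\ldots.$$

Channels which fail the condition but are not antidegradable are left undecided in [3].

In this paper, we show that the condition is not exact for the depolarizing channel. Let

$$P(\nu)=320\nu^5+776\nu^4+752\nu^3+195\nu^2-234\nu-81.$$

By Descartes' rule of signs, $P$ has exactly one positive root. We write this root as $\lambda_3^2$, where $\lambda_3=0.70481\ldots$.

THEOREM 1. *If $\lambda_3<\lambda\le1$, then $Q(\mathcal D_\lambda)>0$. In particular,*

$$p_*\ \ge\ \tfrac34(1-\lambda_3)\ >\ 0.22138.$$

The proof has two parts. Given a finite-dimensional channel $\mathcal N$ and orthonormal input vectors $\psi,\phi$, put

$$\sigma=\mathcal N(|\psi\rangle\langle\psi|),\qquad C=\mathcal N(|\phi\rangle\langle\psi|).$$

We always assume that $\sigma$ is positive definite. Writing matrices in an eigenbasis of $\sigma$, with eigenvalues $\sigma_j$, define

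$$F(\mathcal N;\psi,\phi)=\sum_{j,k}\frac{2|C_{jk}|^2}{\sigma_j+\sigma_k}.\tag{1}$$

This measures how much Fisher information survives about small displacements of $\psi$ in the two directions $\phi$ and $i\phi$. The first part is a version of the condition of [3] which allows outputs of any dimension.

LEMMA 2. *If $F(\mathcal N;\psi,\phi)>1$, then $Q(\mathcal N)>0$.*

The second part, which is where the improvement comes from, is a choice of three-qubit input. Let

$$W=\frac{|100\rangle+|010\rangle+|001\rangle}{\sqrt3},\qquad \overline W=\frac{|011\rangle+|101\rangle+|110\rangle}{\sqrt3}.$$

LEMMA 3. *Let $0\le\lambda<1$ and $\nu=\lambda^2$. Then*

$$F(\mathcal D_\lambda^{\otimes3};W,\overline W)=1+\frac{P(\nu)}{9(1+3\nu)(9+23\nu+16\nu^2)}.$$

*At $\lambda=1/\sqrt2$ this is $2218/2205$.*

No smaller block would do.

LEMMA 4. *If $0\le\lambda\le1/\sqrt2$ and $m\le2$, then $F(\mathcal D_\lambda^{\otimes m};\psi,\phi)\le1$ for all orthonormal $\psi,\phi$.*

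Section 3 proves Lemma 2. The strategy is that of [3]: pass to an oscillator by a central limit theorem, encode in two mirror-image wave functions, and compare two small entropies. The convergence theorem of [3] concerns qubit channels, whereas we need an eight-dimensional output, so we give a complete proof. It uses only two measurements by the receiver, and it replaces the explicit wave function of [3] by a density argument. Section 4 proves Lemmas 3 and 4 and Theorem 1. All the calculations can be checked by hand.

1.1. *Applications.* Theorem 1 has two further consequences, which are proved in Section 4.3.

(i) A Pauli channel shrinks the three axes of the Bloch sphere by certain factors. The condition of [3] asks that the squares of two of these factors sum to more than 1. Corollary 11 gives an open set of Pauli channels which fail this condition and have positive capacity.

(ii) A channel is *CHSH-breaking* if no state obtained by sending one part of a bipartite system through it violates the CHSH inequality. Zhang, Araiza Bravo, Lorenz and Chitambar [19] showed that certain pairs of such channels lose this property when used together. Corollary 12 shows that many copies of a single depolarizing channel can lose it too, and can give violations arbitrarily close to the quantum maximum.

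Our argument proves that the capacity is positive but gives no explicit rate. Whether $p_*=1/4$ remains open.

**2. Preliminaries.** All logarithms are natural. We write $\mathcal N^*$ for the adjoint of a channel $\mathcal N$. It satisfies the Schwarz inequality $\mathcal N^*(T)^\dagger\mathcal N^*(T)\le\mathcal N^*(T^\dagger T)$.

2.1. *Coherent information.* Let $R$ purify an input state $\rho$, and let $B$ be the output of $\mathcal N$. The *coherent information* is $I_c(\rho,\mathcal N)=-H(R|B)$, where $H(\cdot|\cdot)$ is conditional entropy. The capacity theorem [9, 13, 17] states that

$$Q(\mathcal N)=\sup_m\frac1m\max_\rho I_c(\rho,\mathcal N^{\otimes m}).$$

So it suffices to find one input, on any number of uses, with positive coherent information. Also $Q(\mathcal N^{\otimes k})=kQ(\mathcal N)$.

For orthonormal vectors $f_0,f_1$, we will always write

$$g_0=(f_0+f_1)/\sqrt2,\qquad g_1=(f_0-f_1)/\sqrt2.$$

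The letters $U$ and $V$ denote uniformly random bits. The following bound is standard.

LEMMA 5. *Let $Y$ be the outcome of a measurement on the output of $\mathcal N$ with input $f_U$. Let $Y'$ be the outcome of another measurement on the output with input $g_V$. If $\rho$ is maximally mixed on the span of $f_0,f_1$, then*

$$I_c(\rho,\mathcal N)\ge I(U;Y)+I(V;Y')-\ln2.$$

PROOF. Purify $\rho$ as $(|0\rangle f_0+|1\rangle f_1)/\sqrt2$. Measuring $R$ in the computational basis gives $U$ and prepares $f_U$. Measuring it in the conjugate basis gives $V$ and prepares $g_V$. The uncertainty relation with quantum memory [5] states that

$$H(U|B)+H(V|B)\ge\ln2+H(R|B).$$

By data processing, $H(U|B)\le\ln2-I(U;Y)$ and $H(V|B)\le\ln2-I(V;Y')$. □

We will also use the fact that $I(U;Y)$ is lower semicontinuous under weak convergence of the two conditional laws of $Y$. This follows from the joint lower semicontinuity of relative entropy [16].

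2.2. *Fisher information.* For positive definite $\sigma$, define the inner product

$$\langle S,T\rangle_\sigma=\sum_{j,k}\frac{2\,\overline{S_{jk}}\,T_{jk}}{\sigma_j+\sigma_k}.$$

This is the symmetric logarithmic derivative metric [6, 15]. It is real on Hermitian matrices, and $F=\langle C,C\rangle_\sigma$. The next lemma is its usual monotonicity property.

LEMMA 6. *For any channel $\mathcal M$, $F(\mathcal M\circ\mathcal N;\psi,\phi)\le F(\mathcal N;\psi,\phi)$.*

PROOF. Maximizing one entry at a time shows that

$$F=\max_T\Big\{2\operatorname{Re}\operatorname{tr}(T^\dagger C)-\tfrac12\operatorname{tr}\sigma(T^\dagger T+TT^\dagger)\Big\}.$$

Given a test matrix $T$ for $\mathcal M\circ\mathcal N$, use $\mathcal M^*(T)$ for $\mathcal N$. The first term is unchanged. By the Schwarz inequality, the subtracted term does not increase. □

We now extract the two observables that the receiver will measure.

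LEMMA 7. *Suppose $F(\mathcal N;\psi,\phi)>1$. After multiplying $\phi$ by a phase, there are Hermitian matrices $A_1,A_2$ and numbers $\eta_1,\eta_2\in(0,1]$, with $\eta_1+\eta_2>1$, such that*

$$\operatorname{tr}\sigma A_k=0,\qquad\operatorname{tr}\sigma A_k^2=1/\eta_k,\qquad\operatorname{tr}CA_k=\omega_k,$$

*where $\omega_1=1$ and $\omega_2=-i$.*

PROOF. Write $C=C_1+iC_2$ with $C_1,C_2$ Hermitian. Both are traceless, since $\operatorname{tr}C=\langle\psi|\phi\rangle=0$. Changing the phase of $\phi$ rotates the pair $(C_1,C_2)$, so we may assume that $\langle C_1,C_2\rangle_\sigma=0$. Put $\eta_k=\langle C_k,C_k\rangle_\sigma$. Then $\eta_1+\eta_2=F$.

Let $L_k$ be the Hermitian solution of $\frac12(\sigma L_k+L_k\sigma)=C_k$. Then $\operatorname{tr}C_jL_k=\langle C_j,C_k\rangle_\sigma$, and hence

$$\operatorname{tr}\sigma L_k=0,\quad\operatorname{tr}\sigma L_k^2=\eta_k,\quad\operatorname{tr}CL_1=\eta_1,\quad\operatorname{tr}CL_2=i\eta_2.$$

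By the Schwarz inequality,

$$\eta_k=|\langle\psi|\mathcal N^*(L_k)|\phi\rangle|\le\|\mathcal N^*(L_k)\psi\|\le\sqrt{\eta_k},$$

so $\eta_k\le1$. Since $\eta_1+\eta_2>1$, both are positive. Take $A_1=L_1/\eta_1$ and $A_2=-L_2/\eta_2$. □

**3. A condition for positive capacity.** We first construct a code for an oscillator whose position or momentum is observed with Gaussian noise. We then show that many uses of $\mathcal N$ simulate these two observations.

3.1. *A density lemma.* We use the Fourier transform

$$\hat f(\xi)=(2\pi)^{-1/2}\int f(x)e^{-i\xi x}\,dx.$$

The following is a dual form of Hardy's uncertainty principle [11], with decay assumed on only one half-line, as in Nazarov [14]. We include the proof.

LEMMA 8. *Let $\alpha,\beta>0$ with $\alpha\beta>1$. For every $\varepsilon>0$, there is a real $f\in C_c^\infty(0,\infty)$ such that*

$$\int f(x)^2e^{-\alpha x^2}dx\le\varepsilon^2,\qquad\int|\hat f(\xi)-1|^2e^{-\beta\xi^2}d\xi\le\varepsilon^2.$$

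PROOF. We show that the pairs $(f,\hat f)$, for complex $f\in C_c^\infty(0,\infty)$, are dense in

$$L^2((0,\infty),e^{-\alpha x^2}dx)\oplus L^2(\mathbb R,e^{-\beta\xi^2}d\xi).$$

The lemma follows by approximating $(0,1)$ and taking the real part of $f$. This preserves both bounds, because the transform of $\operatorname{Re}f$ is $\frac12(\hat f(\xi)+\overline{\hat f(-\xi)})$.

Suppose $(w_1,w_2)$ is orthogonal to all the pairs. Put $k(\xi)=\overline{w_2(\xi)}e^{-\beta\xi^2}$ and $h=\hat k$. Below, $K$ denotes a constant which may change from line to line. Since $\int|k|^2e^{\beta\xi^2}d\xi<\infty$, the function $h$ is entire, and Cauchy–Schwarz gives

$$|h(x+iy)|\le Ke^{y^2/(2\beta)}.$$

We have $\int\hat fk=\int fh$. So orthogonality implies $h=-\overline{w_1}e^{-\alpha x^2}$ almost everywhere on $(0,\infty)$, and therefore $\int_0^\infty|h|^2e^{\alpha x^2}dx<\infty$. The entire function $h_1(z)=\int_0^1h(z+t)\,dt$ thus satisfies

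$$|h_1(x+iy)|\le Ke^{y^2/(2\beta)},\qquad|h_1(x)|\le Ke^{-\alpha x^2/2}\quad(x\ge0).$$

Choose $c$ with $1/(2\beta)<c<\alpha/2$. On the closed upper half-plane define

$$G(\zeta)=e^{c\zeta}h_1(\sqrt\zeta),$$

taking the square root in the first quadrant. This function is continuous, and holomorphic in the interior. It satisfies $|G(\zeta)|\le Ke^{M|\zeta|}$ with $M=c+1/(2\beta)$. By the choice of $c$, there is a $\delta>0$ such that

$$|G(\zeta)|\le Ke^{-\delta|\zeta|}\qquad(\zeta\in\mathbb R).\tag{2}$$

Now $e^{iM\zeta}G(\zeta)$ is bounded on the real axis and on the positive imaginary axis. By the Phragmén–Lindelöf principle in each quadrant, it is bounded on the half-plane. The boundary values of a nonzero bounded holomorphic function there have a finite logarithmic integral [12]. But (2) gives

$$\int_{\mathbb R}\frac{\ln|G(\zeta)|}{1+\zeta^2}\,d\zeta=-\infty.$$

So $G=0$, and hence $h_1=0$. Finally, $h_1$ is the transform of $k(\xi)\int_0^1e^{-i\xi t}dt$, and the second factor has isolated zeros. Thus $k=0$, which gives $w_2=0$ and $w_1=0$. □

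3.2. *A code for two noisy observations.* For a unit vector $f\in L^2(\mathbb R)$, the position has density $|f|^2$ and the momentum has density $|\hat f|^2$.

LEMMA 9. *Let $G_1,G_2$ be centered Gaussian variables with variances $s_1,s_2>0$, where $4s_1s_2<1$. There are orthonormal $f_0,f_1\in L^2(\mathbb R)$ with the following property. If $Y$ is the position in state $f_U$ plus independent noise $G_1$, and $Y'$ is the momentum in state $g_V$ plus independent noise $G_2$, then*

$$I(U;Y)+I(V;Y')>\ln2.$$

PROOF. Choose $0<\alpha<1/(2s_1)$ and $0<\beta<1/(2s_2)$ with $\alpha\beta>1$. Let $f$ be given by Lemma 8, with $\varepsilon$ small enough that $f\ne0$. Put $N=\int f^2$ and

$$f_0(x)=f(x)/\sqrt N,\qquad f_1(x)=f(-x)/\sqrt N.$$

These are orthonormal, since their supports are disjoint. We must show that $I(V;Y')>H(U|Y)$. We bound the two sides separately.

For the position, choose $\kappa>0$ so large that $\kappa/(1+2\kappa s_1)\ge\alpha$. Given $Y=y$, assign probability $1/(1+e^{-\kappa y|y|})$ to $U=0$. Conditional entropy is at most the expected logarithmic loss of any such assignment. By symmetry,

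$$H(U|Y)\le\frac1N\int_0^\infty f(x)^2\,\mathbb E\,\ell(x+G_1)\,dx,\qquad\ell(y)=\ln(1+e^{-\kappa y|y|}).$$

Fix $x\ge0$. For $y\ge0$ we have $\ell(y)\le e^{-\kappa y^2}$, and

$$\mathbb Ee^{-\kappa(x+G_1)^2}=(1+2\kappa s_1)^{-1/2}e^{-\kappa x^2/(1+2\kappa s_1)}\le e^{-\alpha x^2}.$$

For $y<0$ we have $\ell(y)\le\ln2+\kappa y^2$ and $(y-x)^2\ge y^2+x^2$. So negative values of $x+G_1$ contribute at most $(\ln2+\kappa s_1)e^{-x^2/(2s_1)}$ to the expectation. With $K_1=1+\ln2+\kappa s_1$, we obtain

$$H(U|Y)\le K_1\varepsilon^2/N.\tag{3}$$

For the momentum, since $f$ is real,

$$|\hat g_0|^2=\frac2N(\operatorname{Re}\hat f)^2,\qquad|\hat g_1|^2=\frac2N(\operatorname{Im}\hat f)^2.$$

Let $E$ be the event $|Y'|\le1$, and let $\gamma(\xi)=\Pr(|\xi+G_2|\le1)$. Then $\int\gamma=2$, and $\gamma(\xi)\le K_2e^{-\beta\xi^2}$ for a constant $K_2$. Therefore $\hat f\to1$ in $L^2(\gamma(\xi)\,d\xi)$ as $\varepsilon\to0$, and

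$$N\Pr(E\mid V=0)\to4,\qquad N\Pr(E\mid V=1)\to0.$$

For small $\varepsilon$, it follows that $\Pr(E)\ge3/(2N)$ and $\Pr(V=1\mid E)\le1/4$. A bit which equals 1 with probability at most $1/4$ has entropy less than $\ln2-1/8$. Hence

$$I(V;Y')\ge I(V;\mathbb 1_E)\ge\frac{\Pr(E)}8\ge\frac3{16N}.\tag{4}$$

The conclusion follows from (3) and (4) once $K_1\varepsilon^2<3/16$. □

REMARK 1. We have no upper bound on $N$ as $\varepsilon\to0$. None is needed, because $N$ cancels in the comparison of (3) and (4).

3.3. *Passing to the limit.* Let $h_0,h_1,\ldots$ now denote the Hermite basis of $L^2(\mathbb R)$, and let $a$ be the annihilation operator. With $\omega_k$ as in Lemma 7, put

$$R_k=(\omega_ka+\overline{\omega_k}a^\dagger)/\sqrt2.$$

Then $R_1$ is position and $R_2$ is momentum.

Let $D_j^m$ be the normalized sum of all $m$-fold tensor products with $j$ factors $\phi$ and $m-j$ factors $\psi$. The map $J_mh_j=D_j^m$ is an isometry on the span of $h_0,\ldots,h_m$. Let $A_k^{(l)}$ denote $A_k$ acting on the $l$th output.

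LEMMA 10. *Let $A_k,\eta_k$ be as in Lemma 7, and let $f$ be a unit vector which is a finite combination of Hermite functions. Send $J_mf$ through $\mathcal N^{\otimes m}$ and measure $(2m)^{-1/2}\sum_{l=1}^mA_k^{(l)}$. As $m\to\infty$, the outcome converges in law to the value of $R_k$ in state $f$, plus independent centered Gaussian noise of variance*

$$s_k=\frac{1-\eta_k}{2\eta_k}.$$

PROOF. We drop the index $k$. Fix $t\in\mathbb R$ and let $M_m=\mathcal N^*(e^{itA/\sqrt{2m}})$. The characteristic function of the outcome is $\langle J_mf|M_m^{\otimes m}|J_mf\rangle$. By Lemma 7,

$$\begin{aligned}
\langle\psi|M_m|\psi\rangle&=1-t^2/(4m\eta)+O(m^{-3/2}),&\langle\psi|M_m|\phi\rangle&=it\omega/\sqrt{2m}+O(m^{-1}),\\
\langle\phi|M_m|\phi\rangle&=1+O(m^{-1/2}),&\langle\phi|M_m|\psi\rangle&=it\overline\omega/\sqrt{2m}+O(m^{-1}).
\end{aligned}$$

For $z\in\mathbb C$, define

$$e_m(z)=\Big(\psi+\frac z{\sqrt m}\phi\Big)^{\otimes m}=\sum_j\binom mj^{1/2}m^{-j/2}z^jD_j^m,\qquad e(z)=\sum_j\frac{z^j}{\sqrt{j!}}h_j.$$

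Then, locally uniformly in $z$ and $w$,

$$\langle e_m(\overline w)|M_m^{\otimes m}|e_m(z)\rangle\to\exp\Big(zw+\frac{it}{\sqrt2}(\omega z+\overline\omega w)-\frac{t^2}{4\eta}\Big).$$

We have $ae(z)=ze(z)$ and

$$e^{itR}=e^{-t^2/4}e^{it\overline\omega a^\dagger/\sqrt2}e^{it\omega a/\sqrt2}.$$

So the limit equals $e^{-st^2/2}\langle e(\overline w)|e^{itR}|e(z)\rangle$. Locally uniform convergence implies convergence of Taylor coefficients, and $\binom mjm^{-j}\to1/j!$. Thus, for all $j$ and $l$,

$$\langle D_j^m|M_m^{\otimes m}|D_l^m\rangle\to e^{-st^2/2}\langle h_j|e^{itR}|h_l\rangle.$$

The characteristic function therefore converges to $e^{-st^2/2}\langle f|e^{itR}|f\rangle$. Lévy's continuity theorem completes the proof. □

We can now prove Lemma 2.

LEMMA 2. *If $F(\mathcal N;\psi,\phi)>1$, then $Q(\mathcal N)>0$.*

PROOF. Take $\eta_k$ from Lemma 7 and $s_k$ from Lemma 10. Since $\eta_1+\eta_2>1$,

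$$4s_1s_2=\frac{(1-\eta_1)(1-\eta_2)}{\eta_1\eta_2}<1.$$

If either variance is zero, let the receiver add a little independent Gaussian noise to the outcomes. So we may assume that $s_1,s_2>0$ and $4s_1s_2<1$.

Let $f_0,f_1$ be given by Lemma 9. Approximate them in $L^2$ by orthonormal pairs which are finite combinations of Hermite functions. The conditional laws of $Y$ and $Y'$ then converge in total variation. By lower semicontinuity, some such pair still satisfies $I(U;Y)+I(V;Y')>\ln2$. Fix this pair, and call it $f_0,f_1$.

Now use $J_mf_0$ and $J_mf_1$ as inputs to $\mathcal N^{\otimes m}$, with the two measurements of Lemma 10. By that lemma and lower semicontinuity, the strict inequality holds for all large $m$. Lemma 5 then gives positive coherent information. □

**4. The depolarizing channel.** Throughout this section,

$$u=(1+\lambda)/2,\qquad v=(1-\lambda)/2,\qquad\nu=\lambda^2.$$

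Thus $u+v=1$, $uv=(1-\nu)/4$ and $u^2+v^2=(1+\nu)/2$. The channel $\mathcal D_\lambda$ keeps a basis state with probability $u$ and flips it with probability $v$. It multiplies $|0\rangle\langle1|$ and $|1\rangle\langle0|$ by $\lambda$. For $0\le\lambda<1$, every output state of $\mathcal D_\lambda^{\otimes m}$ is at least $v^mI$, so (1) is defined.

4.1. *Three uses.* We begin with the calculation on which Theorem 1 rests.

LEMMA 3. *Let $0\le\lambda<1$ and $\nu=\lambda^2$. Then*

$$F(\mathcal D_\lambda^{\otimes3};W,\overline W)=1+\frac{P(\nu)}{9(1+3\nu)(9+23\nu+16\nu^2)}.$$

*At $\lambda=1/\sqrt2$ this is $2218/2205$.*

PROOF. Let $e_i$ be the string with a single 1, in position $i$, and let $\bar e_i$ be its complement. Let $\mathbf J$ be the $3\times3$ matrix of 1's. Below, $\{i,j,k\}=\{1,2,3\}$.

First we compute $\sigma$. The image of $|e_i\rangle\langle e_i|$ is diagonal, with entry $u^{3-d}v^d$ at Hamming distance $d$ from $e_i$. Also,

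$$|e_i\rangle\langle e_j|\ \mapsto\ \nu\big(u|e_i\rangle\langle e_j|+v|\bar e_j\rangle\langle\bar e_i|\big).$$

So $\sigma$ is block diagonal with respect to Hamming weight. The blocks for weights $0,1,2,3$ are

$$u^2v,\qquad\frac u3\big[(u^2+2v^2)I+\nu(\mathbf J-I)\big],\qquad\frac v3\big[(v^2+2u^2)I+\nu(\mathbf J-I)\big],\qquad uv^2.$$

The vectors $|000\rangle,W,\overline W,|111\rangle$ are eigenvectors, with eigenvalues

$$\sigma_0=u^2v,\quad\sigma_1=\frac u3(u^2+2v^2+2\nu),\quad\sigma_2=\frac v3(v^2+2u^2+2\nu),\quad\sigma_3=uv^2.$$

If $\sum_ic_i=0$, then $\sum_ic_i|e_i\rangle$ and $\sum_ic_i|\bar e_i\rangle$ are eigenvectors, with eigenvalues

$$\tau_1=\frac u3(u^2+2v^2-\nu),\qquad\tau_2=\frac v3(v^2+2u^2-\nu).$$

The sums that we need are

$$\begin{aligned}
\sigma_1+\sigma_2&=\frac{1+3\nu}4,&\sigma_0+\sigma_1&=\frac{(1+\lambda)(3-\lambda+4\nu)}{12},\\
\tau_1+\tau_2&=\frac{1-\nu}4,&\sigma_2+\sigma_3&=\frac{(1-\lambda)(3+\lambda+4\nu)}{12}.
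\end{aligned}\tag{5}$$

Next we compute $C$, the image of $\frac13\sum_{i,j}|\bar e_i\rangle\langle e_j|$, where the sum includes $i=j$. The strings $\bar e_i$ and $e_i$ differ in all three places, so

$$|\bar e_i\rangle\langle e_i|\ \mapsto\ \lambda^3|\bar e_i\rangle\langle e_i|.$$

For $i\ne j$, the strings $\bar e_i$ and $e_j$ differ only in position $k$, so

$$|\bar e_i\rangle\langle e_j|\ \mapsto\ \lambda\big(uv|e_k\rangle\langle000|+u^2|\bar e_i\rangle\langle e_j|+v^2|\bar e_j\rangle\langle e_i|+uv|111\rangle\langle\bar e_k|\big).$$

Thus $C$ raises the Hamming weight by one. Its blocks from weight 0 to weight 1, and from weight 2 to weight 3, are

$$\frac{2\lambda uv}{\sqrt3}|W\rangle\langle000|\qquad\text{and}\qquad\frac{2\lambda uv}{\sqrt3}|111\rangle\langle\overline W|.$$

Each coefficient has square $\nu(1-\nu)^2/12$. The block from weight 1 to weight 2 is

$$\frac\lambda3\Big[\nu I+\frac{1+\nu}2(\mathbf J-I)\Big].$$

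This maps $W$ to $\frac13\lambda(1+2\nu)\overline W$. If $\sum_ic_i=0$, it maps $\sum_ic_i|e_i\rangle$ to $-\frac16\lambda(1-\nu)\sum_ic_i|\bar e_i\rangle$.

So $C$ has at most five nonzero entries in an eigenbasis of $\sigma$, and (1) becomes

$$F=\frac{2\nu(1+2\nu)^2}{9(\sigma_1+\sigma_2)}+\frac{\nu(1-\nu)^2}{9(\tau_1+\tau_2)}+\frac{\nu(1-\nu)^2}6\Big(\frac1{\sigma_0+\sigma_1}+\frac1{\sigma_2+\sigma_3}\Big).$$

The two quantities in the right-hand column of (5) have sum $(1+\nu)/2$ and product $(1-\nu)(9+23\nu+16\nu^2)/144$. Hence

$$F=\frac{8\nu(1+2\nu)^2}{9(1+3\nu)}+\frac{4\nu(1-\nu)}9+\frac{12\nu(1-\nu^2)}{9+23\nu+16\nu^2}.$$

Subtracting 1 and taking a common denominator gives the stated formula. At $\nu=1/2$,

$$F=\frac{32}{45}+\frac19+\frac9{49}=\frac{2218}{2205}.\qquad\square$$

We can now prove Theorem 1.

THEOREM 1. *If $\lambda_3<\lambda\le1$, then $Q(\mathcal D_\lambda)>0$. In particular,*

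$$p_*\ \ge\ \tfrac34(1-\lambda_3)\ >\ 0.22138.$$

PROOF. The case $\lambda=1$ is the noiseless channel. If $\lambda_3<\lambda<1$, then $P(\lambda^2)>0$. Lemmas 2 and 3 give

$$3Q(\mathcal D_\lambda)=Q(\mathcal D_\lambda^{\otimes3})>0.$$

For the numerical bound, $P(0.49677)=0.0080\ldots>0$, so $\lambda_3^2<0.49677$. The error probability $p=0.22138$ corresponds to $\lambda^2=0.49678\ldots$. □

REMARK 2. The resulting code words on $3m$ qubits are superpositions of products of copies of $W$ and $\overline W$. They are invariant under permuting the $m$ triples, but not under all permutations of the qubits. So they lie outside the symmetric subspace used in [1, 2, 3].

4.2. *One and two uses.* We now show that three is the smallest block size at which the condition of Lemma 2 improves on [3].

LEMMA 4. *If $0\le\lambda\le1/\sqrt2$ and $m\le2$, then $F(\mathcal D_\lambda^{\otimes m};\psi,\phi)\le1$ for all orthonormal $\psi,\phi$.*

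PROOF. The channel commutes with unitary conjugation. So, for $m=1$, we may take $\psi=|0\rangle$ and $\phi=|1\rangle$, which gives $F=2\lambda^2$.

Let $m=2$. Since $\mathcal D_\lambda\circ\mathcal D_\mu=\mathcal D_{\lambda\mu}$, Lemma 6 allows us to assume that $\nu=1/2$. Then $uv=1/8$, $u^2+v^2=3/4$ and $u^3+v^3=5/8$. By the Schmidt decomposition, we may take

$$\psi=c|00\rangle+s|11\rangle,\qquad c=\cos(\theta/2),\quad s=\sin(\theta/2).$$

Put $\kappa=c^2s^2\le1/4$. The state $\sigma$ has eigenvalue $1/8$ on $|01\rangle$ and $|10\rangle$. On the span of $|00\rangle$ and $|11\rangle$ it is

$$\Sigma=\begin{pmatrix}c^2u^2+s^2v^2&cs/2\\cs/2&c^2v^2+s^2u^2\end{pmatrix}.$$

Now $F$ is a Hermitian quadratic form in $\phi$. It is invariant under $e^{itZ}\otimes e^{-itZ}$, where $Z$ is the Pauli matrix, because this unitary fixes $\psi$. The vectors $|01\rangle$, $|10\rangle$ and $\psi^\perp=-s|00\rangle+c|11\rangle$ transform by distinct characters of this group. They therefore diagonalize the form, and it suffices to check each of them.

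For $\phi=|01\rangle$, put $\psi'=s|00\rangle+c|11\rangle$ and $M=\Sigma+I/8$. Then

$$C=\lambda\big(u|01\rangle\langle\psi|+v|\psi'\rangle\langle10|\big),\qquad\det M=(1+2\kappa)/8.$$

Since $2\lambda^2=1$,

$$\begin{aligned}
F&=u^2\langle\psi|M^{-1}|\psi\rangle+v^2\langle\psi'|M^{-1}|\psi'\rangle\\
&=\frac{(1-2\kappa)uv+2\kappa(u^3+v^3)-\kappa(u^2+v^2)}{\det M}=1.
\end{aligned}$$

The case $\phi=|10\rangle$ is symmetric.

For $\phi=\psi^\perp$, the matrix $C$ is supported on the same block as $\Sigma$. That block has trace $3/4$ and unnormalized Bloch vector $r=(\frac12\sin\theta,0,\lambda\cos\theta)$. The Hermitian parts $C_1,C_2$ of $C$ are traceless, with Bloch vectors

$$(\tfrac12\cos\theta,0,-\lambda\sin\theta)\qquad\text{and}\qquad(0,\pm\tfrac12,0).$$

A traceless Hermitian matrix on this block with Bloch vector $d$ has squared norm

$$\frac43\Big(|d|^2+\frac{(r\cdot d)^2}{9/16-|r|^2}\Big)$$

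in the inner product $\langle\cdot,\cdot\rangle_\sigma$. This can be seen by splitting $d$ into components parallel and perpendicular to $r$. Using $\sin^2\theta=4\kappa$, we obtain

$$F=\frac{1+36\kappa}{3(1+16\kappa)}+\frac13,$$

which is at most 1 because $\kappa\le1/4$. □

4.3. *Consequences.* We finish with the two applications described in Section 1.1.

COROLLARY 11. *There is a nonempty open set of Pauli channels which have positive quantum capacity, and whose shrinking factors $\mu_1,\mu_2,\mu_3$ satisfy $\mu_i^2+\mu_j^2<1$ for all $i\ne j$.*

PROOF. The channel $\mathcal D_\lambda$ with $\lambda=0.706$ satisfies these inequalities. By Lemma 3, it also has $F(\mathcal D_\lambda^{\otimes3};W,\overline W)>1$. The quantity $F$ is continuous in the channel wherever $\sigma$ is positive definite. So all these strict inequalities hold in a neighborhood, and Lemma 2 applies. □

COROLLARY 12. *Let $\lambda_3<\lambda\le1/\sqrt2$. Then $\mathcal D_\lambda$ is CHSH-breaking. However, as $n\to\infty$, the largest CHSH value obtainable by sending one part of a state through $\mathcal D_\lambda^{\otimes n}$ tends to $2\sqrt2$.*

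PROOF. Consider one use. The CHSH expression is affine in each of the receiver's two observables. So we may assume that each is either $\pm I$ or a traceless Hermitian unitary. If one is $\pm I$, then the two commute, and the value is at most 2. Otherwise $\mathcal D_\lambda^*$ multiplies both by $\lambda$. Tsirelson's bound [8] then gives a value of at most $2\sqrt2\lambda\le2$.

By Theorem 1, $Q(\mathcal D_\lambda)>0$. So one half of a Bell pair can be encoded, sent through $\mathcal D_\lambda^{\otimes n}$ and decoded, with fidelity tending to 1. The CHSH value of the resulting pair tends to $2\sqrt2$. □

REMARK 3. We do not claim that $W,\overline W$ is the best choice of inputs. Any pair on any number of qubits with $F>1$ at some $\lambda<\lambda_3$ would improve Theorem 1, by the same proof. What we have established is

$$0.22138<p_*\le0.25.$$
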